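\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{Cap}}

\title[Convex Functionals of the Mean Curvature]{Isoperimetric Inequalities for Convex Functionals of the Mean Curvature and the Helfrich Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\geq 2$, be a bounded smooth domain, and let $\rho$ be the radius of the sphere whose area is the least area enclosing $\Omega$. We prove that $\int_{\partial\Omega}f(H)\geq\int_{\partial B_\rho}f(H)$ for every non-negative, non-decreasing convex function $f$. No assumption is made on the topology of $\Omega$ or on the sign of its mean curvature $H$. Consequently, for every negative spontaneous curvature, the round sphere is the unique minimizer of the Helfrich energy among closed embedded surfaces enclosing a given volume. We also obtain a sharp Minkowski inequality for the signed total mean curvature of domains which are not mean convex.
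\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^{n+1}$ be a bounded domain with smooth boundary. Write $H$ for the sum of the principal curvatures of $\partial\Omega$, so that $H=n/R$ on the boundary of a ball of radius $R$, and let $\sigma$ be the area of the unit $n$-sphere. For convex $\Omega$, the classical inequality of Minkowski \cite{Min} and Alexandrov--Fenchel states that
\begin{equation}\label{Eq: Minkowski}
\int_{\partial\Omega}H\geq n\sigma\Big(\frac{|\partial\Omega|}{\sigma}\Big)^{\frac{n-1}{n}}.
\end{equation}
Convexity was weakened by Guan-Li \cite{GL} to star-shapedness and mean convexity, and by Huisken to the outward minimizing property (see \cite{FS}). Later, Agostiniani-Fogagnolo-Mazzieri \cite{AFM} treated arbitrary domains, with $|H|$ on the left side and the least area enclosing $\Omega$ on the right side.

When $H$ changes sign, \eqref{Eq: Minkowski} is false. Dalphin-Henrot-Masnou-Takahashi \cite{DHMT} gave counterexamples in $\R^3$. Glaudo \cite{Gla} and Chodosh-Eichmair-Koerber \cite{CEK} showed that the failure occurs arbitrarily near the round sphere, and that in the $C^1$ topology it persists if the area is replaced by the enclosed volume \cite{Gla}.

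One reason to study the signed integral is the \emph{Helfrich energy} \cite{Hel} of a closed surface $\partial\Omega\subset\R^3$ with spontaneous curvature $c_0\in\R$,
\[
\mathcal H_{c_0}(\partial\Omega):=\frac14\int_{\partial\Omega}(H-c_0)^2
=\frac14\int_{\partial\Omega}H^2-\frac{c_0}{2}\int_{\partial\Omega}H+\frac{c_0^2}{4}|\partial\Omega|.
\]
Suppose $c_0<0$ and the volume is fixed. The ball minimizes the first term by Willmore's inequality, and the last term by the isoperimetric inequality. It does not minimize the middle term, and the energy favors concave regions. Rupp-Scharrer \cite{RS} proved a Li-Yau inequality which gives $\mathcal H_{c_0}>4\pi$ in this range, but this is not the value of the ball. To our knowledge, the following question has been open when $H$ is allowed to change sign.

\begin{question}\label{Q}
Does the ball minimize $\mathcal H_{c_0}$, $c_0<0$, among all domains of the same volume? More generally, for which convex functions $f$ does it minimize $\int_{\partial\Omega}f(H)$?
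\end{question}

In this paper, we answer the first part, and we answer the second part for all non-decreasing $f$ that vanish near $-\infty$. Two radii enter the statements. The \emph{volume radius} $R(\Omega)$ is defined by $|B_{R(\Omega)}|=|\Omega|$. The \emph{enclosing radius} $\rho(\Omega)$ is defined by
\[
\sigma\rho(\Omega)^n=A(\Omega):=\inf\{P(E): E\supset\Omega,\ |E|<\infty\},
\]
where $P$ is the perimeter. The isoperimetric inequality gives $\rho(\Omega)\geq R(\Omega)$. Our main result is the following.

\begin{theorem}\label{Thm: main}
Let $n\geq2$, let $\Omega\subset\R^{n+1}$ be a nonempty bounded open set with smooth boundary, and let $\rho=\rho(\Omega)$. Then
\begin{equation}\label{Eq: main}
\int_{\partial\Omega}f(H)\geq\sigma\rho^n f\Big(\frac n\rho\Big)
\end{equation}
for every non-decreasing convex function $f:\R\to[0,\infty)$. In particular,
\begin{equation}\label{Eq: main linear}
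\int_{\partial\Omega}(H+s)_+\geq n\sigma\rho^{n-1}+s\,\sigma\rho^n\qquad\text{for all } s\in\R .
\end{equation}
\end{theorem}

Equality holds for balls and every $f$. The case $s=0$ of \eqref{Eq: main linear} is, in essence, the inequality of Huisken and of \cite{AFM}. The case $s<0$ is a consequence of the same circle of ideas. The main new case is $s>0$.

To see the difficulty, note that the least area enclosure of $\Omega$ is minimal away from $\partial\Omega$. The case $s=0$ therefore only uses the part of $\partial\Omega$ which touches this enclosure. That part may have very small area, while $H+s$ may vanish on all the rest of $\partial\Omega$. So the term $s\,\sigma\rho^n$ has to be recovered from additional curvature on a small set.

Theorem \ref{Thm: main} solves the problem with fixed volume.

\begin{theorem}\label{Thm: volume}
Let $n\geq 2$, and let $f:\R\to[0,\infty)$ be convex and non-decreasing.
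\begin{itemize}
\item[(i)] If $h\mapsto h^{-n}f(h)$ is non-increasing on $(0,\infty)$, then every ball minimizes $\int_{\partial\Omega}f(H)$ among bounded smooth domains of the same volume. If this function is strictly decreasing, then balls are the only minimizers.
\item[(ii)] If $f$ vanishes near $-\infty$, then for every $R>0$,
\[
\inf_{|\Omega|=|B_R|}\int_{\partial\Omega}f(H)=\inf_{\rho\geq R}\sigma\rho^nf\Big(\frac n\rho\Big).
\]
For such $f$, balls of all radii are minimizers if and only if $h^{-n}f(h)$ is non-increasing on $(0,\infty)$.
\end{itemize}
\end{theorem}

For example, since $|H+s|\geq (H+s)_+$, balls are the only minimizers of $\int_{\partial\Omega}|H+s|^p$ with fixed volume whenever $s>0$ and $1\leq p\leq n$. For the Helfrich energy we also have stability in terms of the asymmetry $\alpha(\Omega):=\min_x|\Omega\triangle B_{R(\Omega)}(x)|/|\Omega|$.

\begin{corollary}\label{Cor: Helfrich}
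There is a universal constant $c>0$ with the following property. If $c_0<0$ and $\Omega\subset\R^3$ is a bounded smooth domain with volume radius $R$, then
\[
\mathcal H_{c_0}(\partial\Omega)\geq\pi(2-c_0R)^2+c\,|c_0|R\,\alpha(\Omega)^2 .
\]
Hence the round sphere is the unique minimizer of $\mathcal H_{c_0}$ among closed embedded surfaces of arbitrary genus enclosing a given volume.
\end{corollary}

As a second application, we determine how badly the Minkowski inequality can fail under a lower bound on $H$.

\begin{corollary}\label{Cor: signed}
Let $\Omega$ be as in Theorem \ref{Thm: main}, and put $\rho=\rho(\Omega)$, $R=R(\Omega)$.
\begin{itemize}
\item[(i)] There is a Borel set $\Lambda\subset\partial\Omega$ of area $\sigma\rho^n$ on which the average of $H$ is at least $n/\rho$.
\item[(ii)] If $H\geq-s$ for some $s>0$, then
\[
\int_{\partial\Omega}H\geq n\sigma\rho^{n-1}-s\big(|\partial\Omega|-\sigma\rho^n\big)
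\geq n\sigma R^{n-1}-s\big(|\partial\Omega|-\sigma R^n\big).
\]
The first inequality is an equality for any ball with finitely many disjoint spherical cavities of radius $n/s$.
\end{itemize}
\end{corollary}

We mention two problems that are not addressed here. We do not minimize with the area $|\partial\Omega|$ fixed; in particular, we do not prove \eqref{Eq: Minkowski} for general mean convex domains. We also do not determine the minimizers of $\mathcal H_{c_0}$ for $c_0>0$.

The proof studies the least value $m(s,r)$ of $P(E)+s|E|$ among sets containing the $r$-neighborhood of $\Omega$. Minimizing perimeter with a variable bulk term is a classical device, going back at least to Barozzi-Gonzalez-Tamanini \cite{BGT}. Comparing a minimizer with translates of another, by taking unions and intersections, is also standard; see for instance Chambolle \cite{Cha}. Our observation is that this comparison yields the inequality $\partial_s\partial_r m\geq A(\Omega)$ in integrated form, while $\partial_rm(s,0)$ is at most $\int_{\partial\Omega}(H+s)_+$. At $s=0$ we use an inequality for $p$-capacitary potentials from \cite{AFM}. No regularity theory for the minimizers is needed, so the argument is the same in all dimensions.

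\subsection{Outline}
In Section \ref{Sec: preliminary}, we fix notations and introduce the obstacle problem. In Section \ref{Sec: obstacle}, we estimate its dependence on the obstacle from above and prove the translation comparison. In Section \ref{Sec: growth}, we show that the enclosing radius grows at least with unit speed under parallel displacement. The results stated above are proved in Section \ref{Sec: proofs}. Appendix \ref{Sec: capacity} contains the limit of the $p$-capacities as $p\to1$.

\section{Preliminary}\label{Sec: preliminary}

From now on, $n\geq 2$ and $\Omega\subset\R^{n+1}$ is a nonempty bounded open set with smooth boundary. It need not be connected.

\subsection{Basic notations}
We use the following notations:
\begin{itemize}
\item $|E|$, $P(E)$: the Lebesgue measure and the perimeter of a measurable set $E$;
\item $K_r:=\{x:\dist(x,K)<r\}$ for a nonempty set $K$ and $r>0$, and $\Omega_0:=\Omega$;
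\item $d$: the signed distance to $\partial\Omega$, positive outside $\Omega$;
\item $\C(U)$: the sets $E$ with $|E|+P(E)<\infty$ and $|U\setminus E|=0$;
\item $A:=A(\Omega)$ and $\rho:=\rho(\Omega)$.
\end{itemize}

Fix $r_0>0$ so that $d$ is smooth on $\{|d|<2r_0\}$. For $0\leq r\leq r_0$, the set $\Omega_r=\{d<r\}$ has smooth boundary with outer normal $\nabla d$ and mean curvature $\Delta d$. Thus, for every continuous function $g$,
\begin{equation}\label{Eq: collar}
\lim_{r\to0^+}\frac1r\int_{\Omega_r\setminus\Omega}g(\Delta d)=\int_{\partial\Omega}g(H).
\end{equation}
We also fix a smooth compactly supported vector field $X$ with $|X|\leq1$ everywhere and $X=\nabla d$ on $\{0\leq d\leq r_0\}$.

We need four standard facts on sets of finite perimeter, for which we refer to \cite{Mag}. First,
\begin{equation}\label{Eq: submodular}
P(E\cup G)+P(E\cap G)\leq P(E)+P(G).
\end{equation}
Second, $\int_E\Div Y\leq P(E)$ for every compactly supported Lipschitz vector field $Y$ with $|Y|\leq1$. Third, $P(E\cap B)\leq P(E)$ if $B$ is a ball and $|E|<\infty$. Finally, the coarea formula applied to the distance from a nonempty closed set $K$ gives
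\begin{equation}\label{Eq: coarea}
|K_r|=|K|+\int_0^rP(K_\tau)\,d\tau .
\end{equation}

\subsection{An obstacle problem with a bulk term}

\begin{definition}
For $s\geq0$ and $r\geq0$, let
\[
J_s(E):=P(E)+s|E|,\qquad m(s,r):=\inf\{J_s(E):E\in\C(\Omega_r)\}.
\]
A set in $\C(\Omega_r)$ attaining the infimum is called an \emph{$(s,r)$-minimizer}.
\end{definition}

Note that $m(0,r)=\sigma\rho(\Omega_r)^n$, and that $J_s$ satisfies \eqref{Eq: submodular} in place of $P$.

\begin{lemma}\label{Lem: value}
Fix $r\geq0$.
\begin{itemize}
\item[(i)] For every $s\geq0$ there is a bounded $(s,r)$-minimizer.
\item[(ii)] The function $s\mapsto m(s,r)$ is concave and Lipschitz on $[0,\infty)$.
\item[(iii)] If it is differentiable at $t>0$, then every $(t,r)$-minimizer has volume $\partial_sm(t,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Intersect a minimizing sequence with a fixed ball containing $\Omega_r$. This does not increase $J_s$, so (i) follows from compactness and lower semicontinuity.

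The function $m(\cdot,r)$ is an infimum of increasing affine functions, so it is concave and non-decreasing. If $E$ is a $(0,r)$-minimizer, then $m(s,r)\leq m(0,r)+s|E|$. Hence all its slopes lie in $[0,|E|]$, which gives (ii).

If $G$ is a $(t,r)$-minimizer, then $m(s,r)\leq m(t,r)+(s-t)|G|$ for all $s\geq0$, with equality at $s=t$. This gives (iii).
\end{proof}

\section{Enlarging the obstacle}\label{Sec: obstacle}

\subsection{Upper bounds}
We first estimate the cost of pushing a given set off a slightly larger obstacle.

\begin{lemma}\label{Lem: upper}
There is a constant $C=C(\Omega)$ so that, for all $E\in\C(\Omega)$, $s\geq0$ and $0<r\leq r_0$,
\begin{align}
J_s(E\cup\Omega_r)-J_s(E)&\leq\int_{\Omega_r\setminus E}(\Delta d+s),\label{Eq: upper}\\
|\Omega_r\setminus E|&\leq rP(E)+Cr^2.\label{Eq: uncovered}
\end{align}
\end{lemma}

\begin{proof}
Since $X$ is the outer normal of $\Omega_r$ along its boundary and $|X|\leq 1$, we have
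\[
P(\Omega_r)=\int_{\Omega_r}\Div X,\qquad P(E\cap\Omega_r)\geq\int_{E\cap\Omega_r}\Div X .
\]
Together with \eqref{Eq: submodular}, these give
\[
P(E\cup\Omega_r)-P(E)\leq P(\Omega_r)-P(E\cap\Omega_r)\leq\int_{\Omega_r\setminus E}\Div X .
\]
Up to a null set, $\Omega_r\setminus E$ lies in $\{0<d<r\}$, where $\Div X=\Delta d$. Adding $s|\Omega_r\setminus E|$ proves \eqref{Eq: upper}.

Next, let $\eta:=\min\{1,(1-d/r)_+\}$ and $Y:=\eta X$. The integral of $\Div Y$ over $\R^{n+1}$ is zero, and $Y=0$ outside $\Omega_r$. Therefore
\[
P(E)\geq\int_E\Div Y=-\int_{\Omega_r\setminus E}\Div Y=\frac1r|\Omega_r\setminus E|-\int_{\Omega_r\setminus E}\eta\,\Delta d .
\]
The last integral is bounded in absolute value by $Cr$, and \eqref{Eq: uncovered} follows.
\end{proof}

\subsection{Comparison with translates}
The following proposition is the key step. It says that the cost of enlarging the obstacle increases with $s$ at a definite rate.

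\begin{proposition}\label{Prop: translation}
For all $s\geq0$ and $r>0$,
\[
m(s,r)-m(s,0)\geq m(0,r)-m(0,0)+s\,rA .
\]
\end{proposition}

\begin{proof}
Let $t>0$ be a point where both $m(\cdot,0)$ and $m(\cdot,r)$ are differentiable. Take a $(t,0)$-minimizer $E$ and a $(t,r)$-minimizer $G$. We claim that
\begin{equation}\label{Eq: volume gap}
|G|\geq|E|+rA .
\end{equation}
By Lemma \ref{Lem: value}(iii), this means $\partial_sm(t,r)-\partial_sm(t,0)\geq rA$. By Lemma \ref{Lem: value}(ii), we may then integrate over $t\in(0,s)$ to obtain the proposition.

\medskip
{\bf Step 1.} \emph{We have $|(E+v)\setminus G|=0$ for every $v\in B_r(0)$.}

Since $\Omega+v\subset\Omega_r$, the set $(E+v)\cap G$ belongs to $\C(\Omega+v)$. The functional $J_t$ is translation invariant, so $E+v$ minimizes it in that class. Hence $J_t(E+v)\leq J_t((E+v)\cap G)$, and \eqref{Eq: submodular} gives
\[
J_t\big((E+v)\cup G\big)\leq J_t(G).
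\]
Thus $(E+v)\cup G$ is also a $(t,r)$-minimizer. By Lemma \ref{Lem: value}(iii) it has the same volume as $G$, which proves Step 1.

\medskip
{\bf Step 2.} Let $K$ be the closed set of points $x$ with $|E\cap B_\epsilon(x)|>0$ for all $\epsilon>0$. Then $\Omega\subset K$ and $|E\setminus K|=0$. By Fubini's theorem and Step 1,
\[
\int_{\R^{n+1}\setminus G}|E\cap B_r(x)|\,dx=\int_{B_r(0)}|(E+v)\setminus G|\,dv=0 .
\]
The integrand on the left is positive at every $x\in K_r$. Therefore $|K_r\setminus G|=0$.

In particular, for $0<\tau<r$ the set $K_\tau$ has finite volume and contains $\Omega$, so $P(K_\tau)\geq A$. Now \eqref{Eq: coarea} gives
\[
|G|\geq|K_r|=|K|+\int_0^rP(K_\tau)\,d\tau\geq|E|+rA,
\]
which is \eqref{Eq: volume gap}.
\end{proof}

\section{Growth of the enclosing radius}\label{Sec: growth}

In this section we treat $s=0$. The result is an integrated form of the inequality of Huisken and of \cite{AFM}. We derive it from potential theory in order to avoid the regularity of least area enclosures.

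Let $U\subset\R^{n+1}$ be a bounded open set with smooth boundary, and let $1<p<n+1$. Set
\[
\Capa_p(U):=\inf\Big\{\int|\nabla\varphi|^p:\varphi\in C_c^\infty(\R^{n+1}),\ \varphi\geq1\text{ on }\overline U\Big\},
\qquad a:=\frac{n+1-p}{p-1},
\]
and define $\rho_p(U)$ by
\begin{equation}\label{Eq: capacity radius}
\Capa_p(U)=\sigma a^{p-1}\rho_p(U)^{n+1-p}.
\end{equation}
For a ball, $\rho_p$ is the radius.

Let $D$ be the unbounded component of $\R^{n+1}\setminus\overline U$. The capacity is the $p$-energy of the \emph{capacitary potential} $u$. This function equals $1$ outside $D$, is $p$-harmonic in $D$, and tends to $0$ at infinity. By boundary regularity and the Hopf lemma, $u$ is smooth up to $\partial D$ in a neighborhood of $\partial D$ in $\overline D$, and $\nabla u\neq0$ there. We use the following result.

\begin{theorem}[Agostiniani-Fogagnolo-Mazzieri \cite{AFM}]\label{Thm: AFM}
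With the notations above,
\[
\int_{\partial D}|\nabla u|^p\geq\sigma a^p\rho_p(U)^{n-p}.
\]
\end{theorem}

In the notation of \cite{AFM}, this is the effective monotonicity inequality $U_p(0^+)\leq U_p(1)$, combined with the value of $U_p(0^+)$ computed there. It is applied to the domain $\R^{n+1}\setminus\overline D$, which has the same capacity as $U$.

\begin{proposition}\label{Prop: growth}
For $0<r\leq r_0$ we have $\rho(\Omega_r)\geq\rho+r$. Equivalently, $m(0,r)\geq\sigma(\rho+r)^n$.
\end{proposition}

\begin{proof}
Fix $p\in(1,n+1)$ and $\tau\in(0,r_0)$. Let $u$ and $D$ be as above for $U=\Omega_\tau$. Choose a smooth vector field $Z$ which equals $\nabla d$ near $\partial\Omega_\tau$. Take its support so close to $\partial\Omega_\tau$ that $u$ is smooth with $\nabla u\neq0$ on the part of the support lying in $\overline D$.

For small $\epsilon>0$, the diffeomorphism $\phi_\epsilon(x):=x-\epsilon Z(x)$ maps $\Omega_\tau$ onto $\Omega_{\tau-\epsilon}$. Using $u\circ\phi_\epsilon^{-1}$ as a test function, we get
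\[
\Capa_p(\Omega_{\tau-\epsilon})\leq\Capa_p(\Omega_\tau)-\epsilon\int_D\langle T,\nabla Z\rangle+o(\epsilon),
\]
where $T:=|\nabla u|^pI-p|\nabla u|^{p-2}\nabla u\otimes\nabla u$.

Since $u$ is $p$-harmonic, $\Div T=0$ on the support of $Z$ in $D$. On $\partial D$, the vector $Z$ is the unit normal pointing into $D$, and it is parallel to $\nabla u$. The divergence theorem and Theorem \ref{Thm: AFM} therefore give
\[
\int_D\langle T,\nabla Z\rangle=(p-1)\int_{\partial D}|\nabla u|^p\geq(n+1-p)\,\sigma a^{p-1}\rho_p(\Omega_\tau)^{n-p}.
\]
Comparing with \eqref{Eq: capacity radius}, we see that $\frac{d}{d\tau}\rho_p(\Omega_\tau)\geq1$ wherever the derivative exists. The function $\tau\mapsto\rho_p(\Omega_\tau)$ is non-decreasing, so it is differentiable almost everywhere, and its increments are at least the integrals of its derivative. Hence
\[
\rho_p(\Omega_r)\geq\rho_p(\Omega)+r .
\]
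Finally let $p\to1$. Then $a^{p-1}\to1$, and Lemma \ref{Lem: limit} shows that $\rho_p(U)\to\rho(U)$ for $U=\Omega$ and $U=\Omega_r$.
\end{proof}

\section{Proof of the main results}\label{Sec: proofs}

\subsection{The main inequality}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
We first prove \eqref{Eq: main linear}. Let $0<r\leq r_0$.

\medskip
{\bf Case 1}: $s\geq0$. Let $E$ be an $(s,0)$-minimizer. Then $E\cup\Omega_r\in\C(\Omega_r)$. Propositions \ref{Prop: growth} and \ref{Prop: translation}, followed by \eqref{Eq: upper}, give
\begin{align*}
\sigma\big((\rho+r)^n-\rho^n\big)+s\,rA
&\leq m(s,r)-m(s,0)\\
&\leq J_s(E\cup\Omega_r)-J_s(E)\leq\int_{\Omega_r\setminus\Omega}(\Delta d+s)_+ .
\end{align*}
Divide by $r$ and let $r\to0$. By \eqref{Eq: collar} and $A=\sigma\rho^n$, we obtain \eqref{Eq: main linear}.

\medskip
{\bf Case 2}: $s<0$. Let $E$ be a $(0,0)$-minimizer, so $P(E)=A$. By Proposition \ref{Prop: growth} and both parts of Lemma \ref{Lem: upper},
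\begin{align*}
\sigma\big((\rho+r)^n-\rho^n\big)&\leq\int_{\Omega_r\setminus E}\Delta d
=\int_{\Omega_r\setminus E}(\Delta d+s)+|s|\,|\Omega_r\setminus E|\\
&\leq\int_{\Omega_r\setminus\Omega}(\Delta d+s)_++|s|\,(rA+Cr^2).
\end{align*}
Again divide by $r$ and let $r\to0$.

\medskip
Now let $f$ be as in the theorem. Put $h_0:=n/\rho$, and let $b\geq0$ be the slope of a supporting line of $f$ at $h_0$. If $b=0$, then $f\geq f(h_0)$ everywhere, and \eqref{Eq: main} follows from $|\partial\Omega|\geq A$.

If $b>0$, put $s:=f(h_0)/b-h_0$. The supporting line is $h\mapsto b(h+s)$. Since $f\geq0$, we have $f(h)\geq b(h+s)_+$ for all $h$. Then \eqref{Eq: main linear} gives
\[
\int_{\partial\Omega}f(H)\geq b\,\sigma\rho^n(h_0+s)=\sigma\rho^nf(h_0).\qedhere
\]
\end{proof}

\subsection{The problem with fixed volume}
We need the following consequence of the quantitative isoperimetric inequality of Fusco-Maggi-Pratelli \cite{FMP}. That inequality states that $\alpha(E)^2\leq C(n)\big(P(E)/(\sigma R(E)^n)-1\big)$ for every set $E$ of finite positive volume.

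\begin{lemma}\label{Lem: asymmetry}
There is $c(n)>0$ so that $\rho(\Omega)/R(\Omega)-1\geq c(n)\,\alpha(\Omega)^2$. In particular, $\rho(\Omega)=R(\Omega)$ only if $\Omega$ is a ball.
\end{lemma}

\begin{proof}
Write $R=R(\Omega)$ and $\delta=\rho/R-1\geq0$. Since $\alpha\leq2$, we may assume $\delta\leq1$. Let $E$ be a $(0,0)$-minimizer. Then $R\leq R(E)\leq\rho$, so
\[
|E\setminus\Omega|\leq C\delta|\Omega|,\qquad \frac{P(E)}{\sigma R(E)^n}-1\leq(1+\delta)^n-1\leq C\delta .
\]
By \cite{FMP}, there is a point $x$ with $|E\triangle B_{R(E)}(x)|\leq C\sqrt\delta\,|\Omega|$. Also $|B_{R(E)}(x)\setminus B_R(x)|=|E\setminus\Omega|$. The triangle inequality now gives $\alpha(\Omega)\leq C\sqrt\delta$. If $\delta=0$, then $\Omega$ agrees almost everywhere with a ball, and so it is a ball because its boundary is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: volume}]
Let $F(\rho):=\sigma\rho^nf(n/\rho)$, which is the value of the functional on a ball of radius $\rho$. The function $F$ is non-decreasing exactly when $h^{-n}f(h)$ is non-increasing, and likewise for strict monotonicity.

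In the setting of (i), Theorem \ref{Thm: main} gives
\[
\int_{\partial\Omega}f(H)\geq F(\rho(\Omega))\geq F(R(\Omega)).
\]
If $F$ is strictly increasing, equality forces $\rho(\Omega)=R(\Omega)$, so $\Omega$ is a ball by Lemma \ref{Lem: asymmetry}.

In (ii), the inequality $\geq$ is again Theorem \ref{Thm: main}. For the reverse, choose $s>0$ with $f=0$ on $(-\infty,-s]$. The value $F(R)$ is attained by $B_R$, so fix $\rho>R$. By the Vitali covering theorem, $B_\rho$ contains finitely many disjoint closed balls of radius at most $n/s$ whose total volume exceeds $|B_\rho|-|B_R|$. Shrink them by a common factor until the total volume equals this number, and remove them from $B_\rho$.

The resulting domain has volume $|B_R|$. On the inner boundary spheres $H\leq-s$, so the functional equals $F(\rho)$. This proves the formula in (ii), and the last statement follows from it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: Helfrich}]
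Apply Theorem \ref{Thm: main} with $n=2$ and $f(h)=\frac14(h+|c_0|)_+^2$. This gives
\[
\mathcal H_{c_0}(\partial\Omega)\geq\pi(2+|c_0|\rho)^2\geq\pi(2+|c_0|R)^2+4\pi|c_0|(\rho-R).
\]
The first term on the right is $\mathcal H_{c_0}(\partial B_R)$, and the second is estimated by Lemma \ref{Lem: asymmetry}.
\end{proof}

\subsection{The signed total mean curvature}

\begin{proof}[Proof of Corollary \ref{Cor: signed}]
Since $0<\sigma\rho^n\leq|\partial\Omega|$, there are $t\in\R$ and a Borel set $\Lambda\subset\partial\Omega$ of area $\sigma\rho^n$ with $\{H>t\}\subset\Lambda\subset\{H\geq t\}$. Applying \eqref{Eq: main linear} with $s=-t$, we get
\[
\int_\Lambda H-t\,\sigma\rho^n=\int_{\partial\Omega}(H-t)_+\geq n\sigma\rho^{n-1}-t\,\sigma\rho^n,
\]
which is (i).

If $H\geq-s$, then $(H+s)_+=H+s$, and the first inequality in (ii) is \eqref{Eq: main linear}. The second follows from $\rho\geq R$.

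Finally, suppose that $\Omega$ is a ball of radius $\rho'$ with cavities of radius $n/s$. Then $H+s=0$ on the inner spheres, so it remains to check that $\rho(\Omega)=\rho'$. Clearly $\rho(\Omega)\leq\rho'$. For the reverse inequality, let $E\in\C(\Omega)$. The set $E$ contains, up to a null set, a spherical shell just inside the outer sphere. Hence $P(E)$ is at least the perimeter of the union of $E$ with the whole ball. Intersecting this union with the ball shows that its perimeter is at least $\sigma(\rho')^n$.
\end{proof}

\appendix

\section{The limit of the $p$-capacities}\label{Sec: capacity}

The following fact is known; see \cite{AFM}. We include a proof adapted to our definition of $A(U)$.

\begin{lemma}\label{Lem: limit}
For every nonempty bounded open set $U\subset\R^{n+1}$ with smooth boundary, $\Capa_p(U)\to A(U)$ as $p\to1^+$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem: value}(i) and \eqref{Eq: upper} to $U$. For small $\delta>0$, they give a bounded set $E\in\C(U_\delta)$ with $P(E)\leq A(U)+C\delta$. Let $\varphi$ be a mollification of the characteristic function of $E$ at scale $\delta/2$. Then $\varphi\in C_c^\infty$, $\varphi=1$ on $\overline U$, and $\int|\nabla\varphi|\leq P(E)$. Letting $p\to1$ and then $\delta\to0$, we obtain $\limsup_{p\to1}\Capa_p(U)\leq A(U)$.

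Conversely, let $\varphi$ be admissible for $\Capa_p(U)$. After truncation, we may assume that $\varphi$ is Lipschitz with $0\leq\varphi\leq1$. Put
\[
p^*:=\frac{(n+1)p}{n+1-p},\qquad q:=1+\frac{p^*(p-1)}{p}.
\]
For $0<t<1$, the set $\{\varphi^q>t\}$ is bounded and contains $U$. The coarea formula, H\"older's inequality and the Sobolev inequality give
\[
A(U)\leq\int|\nabla\varphi^q|\leq q\,\|\varphi\|_{L^{p^*}}^{q-1}\|\nabla\varphi\|_{L^p}\leq q\,C^{q-1}\|\nabla\varphi\|_{L^p}^q,
\]
where $C$ depends only on $n$ for $1<p<3/2$. Thus $A(U)\leq qC^{q-1}\Capa_p(U)^{q/p}$. Since $q\to1$ as $p\to1$, we conclude that $\liminf_{p\to1}\Capa_p(U)\geq A(U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{BGT} E. Barozzi, E. Gonzalez and I. Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. 99 (1987), 313--316.

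\bibitem{Cha} A. Chambolle, \emph{An algorithm for mean curvature motion}, Interfaces Free Bound. 6 (2004), 195--218.

\bibitem{CEK} O. Chodosh, M. Eichmair and T. Koerber, \emph{On the Minkowski inequality near the sphere}, arXiv preprint, 2023.

\bibitem{DHMT} J. Dalphin, A. Henrot, S. Masnou and T. Takahashi, \emph{On the minimization of total mean curvature}, J. Geom. Anal. 26 (2016), 2729--2750.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations 39 (2014), 98--119.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem{Gla} F. Glaudo, \emph{Minkowski inequality for nearly spherical domains}, Adv. Math. 408 (2022).

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

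\bibitem{Hel} W. Helfrich, \emph{Elastic properties of lipid bilayers: theory and possible experiments}, Z. Naturforsch. C 28 (1973), 693--703.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Min} H. Minkowski, \emph{Volumen und Oberfl\"ache}, Math. Ann. 57 (1903), 447--495.

\bibitem{RS} F. Rupp and C. Scharrer, \emph{Li--Yau inequalities for the Helfrich functional and applications}, Calc. Var. Partial Differential Equations 62 (2023).

\end{thebibliography}

\end{document}
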